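# DEBARRE'S INEQUALITY FOR IRREGULAR SURFACES OF GENERAL TYPE IN ARBITRARY CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a minimal surface of general type over an algebraically closed field of characteristic $p$, and assume that its Albanese variety is not zero. For $p=0$, Debarre proved that $K_X^2\ge 2p_g(X)$. We determine when this inequality holds for $p>0$. We prove that (1) it always holds if $p\neq 2$, (2) it holds if $p=2$ unless $K_X^2=3$ and $p_g(X)=2$, and (3) this exception occurs. The Picard scheme of $X$ is not assumed to be reduced.

## § 0. Introduction

Let $X$ be a minimal smooth projective surface of general type over an algebraically closed field $k$ of characteristic $p\ge0$. We put
$$K=K_X,\quad p_g=h^0(K),\quad q=\dim\operatorname{Alb}(X),\quad h=h^1(\mathcal O_X),\quad \chi=\chi(\mathcal O_X)=1-h+p_g .$$
We call $X$ irregular if $q>0$. We have $h\ge q$, with equality if and only if the Picard scheme is reduced.

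For irregular complex surfaces, Bombieri [Bo] proved $K^2\ge2\chi$, and Debarre [D] improved this to $K^2\ge 2p_g$. The surfaces attaining equality were studied by Horikawa [Ho] for $q=1$, and their classification was completed in [CMP]. For a recent refinement in the case of maximal Albanese dimension, see [N]. We consider the following problem.

**Problem.** *Does $K^2\ge 2p_g$ hold for irregular minimal surfaces of general type in characteristic $p>0$?*

In positive characteristic, Noether's inequality $K^2\ge2p_g-4$ was proved by Liedtke [L1], and Severi's inequality by Yuan and Zhang [YZ]. Slope inequalities and the positivity of $\chi$ were proved by Gu, Sun and Zhou [GSZ]. The Severi and slope inequalities bound $\chi$, whereas the Problem concerns $p_g=\chi+h-1$, and $h$ is not controlled by the Albanese map. Moreover $f_*\omega_{X/B}$ need not be semipositive for a fibration $f:X\to B$ ([MB]). As far as we know, the Problem has not been answered before. Our results are as follows.

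**Main Theorem 1.** *Let $X$ be an irregular minimal surface of general type. Then $K^2\ge2p_g$, unless $X$ is of the following type:*

($\star$) *$p=2$, $K^2=3$, $p_g=h=2$, $q=1$, and $X$ has a fibration of arithmetic genus $2$ over an elliptic curve.*

(See Theorem 4.2.)

**Main Theorem 2.** *Surfaces of type ($\star$) exist over every algebraically closed field of characteristic $2$.*

(See Theorem 5.1.)

**Main Theorem 3.** *Let $X$ be an irregular minimal surface of general type with $K^2=2p_g$ and $p_g\ge9$. Then $h=q=1$, and $X$ has a fibration of arithmetic genus $2$ over an elliptic curve.*

(See Theorem 6.1.)

The product of two curves of genus $2$ satisfies $K^2=2p_g$ in every characteristic. The hypothesis $q>0$ cannot be weakened to $h>0$, even for odd $p$, because non-classical Godeaux surfaces have $K^2=p_g=h=1$ (see [L2]).

In § 2 we use Xiao's method [X], in a form based on linear systems as in [YZ], together with étale covers as in [Bo]. In § 3 and § 4 we use bicanonical curves which are sums of two paracanonical curves, as is done over $\mathbb C$ in [CCM]. In § 4 we also use the rank two bundle of Reider's method [R]. Bogomolov's inequality is not available, and we replace it by a study of the sections of the twists of this bundle.

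## § 1. Preliminaries

**Notation 1.1.** From now on $X$ is an irregular minimal surface of general type. Except in § 5, we extend $k$ and assume that it is uncountable. We put $\Pi=\operatorname{Pic}^0(X)_{\rm red}$, the dual of $\operatorname{Alb}(X)$. We use the following standard facts.

1. An irreducible curve $\Gamma$ with normalization $\tilde\Gamma$ is contracted by the Albanese map if and only if $\Pi\to\operatorname{Pic}^0(\tilde\Gamma)$ is zero.
2. There are only countably many irreducible curves with $\Gamma^2<0$. If $K\Gamma=0$, then $\Gamma$ is a smooth rational curve.
3. If $D$ and $D'$ are non-zero effective divisors with $D+D'\equiv K$, then $DD'\ge2$. Indeed $DD'$ is positive by the Hodge index theorem, and it is even by adjunction.

**Theorem 1.2.**

1. *$\chi\ge1$. In particular $p_g\ge h$, and $h^0(K+\alpha)\ge\chi\ge1$ for every $\alpha\in\Pi\setminus\{0\}$.*
2. *$h^0(2K)=K^2+\chi$.*
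3. *If the Albanese image of $X$ is a surface, then $K^2\ge4\chi$.*

*Proof.* For (1) see [GSZ], and for (3) see [YZ]. By the Main Theorem of [E], $H^1(-K)=0$ unless $p=2$ and $X$ is birational to an inseparable double cover of a K3 surface or of a rational surface. Such a surface has $q=0$. Hence (2) follows from Riemann–Roch. ∎

**Notation 1.3.** A fibration is a morphism $f:X\to B$ onto a smooth curve with $f_*\mathcal O_X=\mathcal O_B$. Its general fiber $F$ is integral ([Ba], Chapter 7), but may be singular. We put $b=g(B)$, $g=p_a(F)\ge2$, and $\mathcal E=f_*\omega_X$. We call $g$ the genus of $f$.

The quotient of $R^1f_*\omega_X$ by its torsion is $\omega_B$. Hence
$$\chi(\mathcal E)\ge\chi+b-1. \tag{1.1}$$
If $g=2$, then $KF=2$, and by adjunction $f$ has no multiple fiber. So every fiber is 1-connected and $R^1f_*\omega_X=\omega_B$. In this case equality holds in (1.1), and $h=b+h^1(\mathcal E)$.

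Clifford's inequality $\deg L\ge2h^0(L)-2$ holds for a line bundle $L$ on $F$ if $L$ and $\omega_F\otimes L^{-1}$ both have sections. Indeed, since $F$ is integral, multiplication of sections gives $h^0(L)+h^0(\omega_F\otimes L^{-1})-1\le g$.

**Lemma 1.4.** *Let $f$ be a fibration, and assume that $K\equiv N+tF+Z$, where $N$ is nef, $t\ge0$, and $Z$ is effective. Let $\Gamma$ be a component of $Z$ of multiplicity $m$. Then*
$$(m+1)K\Gamma\ge tF\Gamma+m(2p_a(\Gamma)-2).$$
*In particular, if $b\ge1$ and $ZF=2$, then $KZ\ge2t/3$.*

*Proof.* We have $K\Gamma\ge tF\Gamma+m\Gamma^2$, and we apply adjunction. If $b\ge1$ and $ZF=2$, then each horizontal component has $p_a(\Gamma)\ge1$ and $m\le2$, so $K\Gamma\ge tF\Gamma/3$. ∎

**Lemma 1.5.** *If the canonical image of $X$ is a surface, then the image of $S^2H^0(K)\to H^0(2K)$ has dimension at least $3p_g-3$. Hence $K^2\ge2p_g+h-4$.*

*Proof.* At a smooth point of the canonical image, take local coordinates which are ratios of linear forms. The lexicographic leading exponents of the linear forms make a set $A\subset\mathbb Z^2$ of $p_g$ elements, which contains $(0,0)$, $(1,0)$ and $(0,1)$. Freiman's lemma ([TV], Lemma 5.13) says that $|A+A|\ge3|A|-3$ for a finite set $A$ which is not contained in a line. This proves the first assertion. The second follows from Theorem 1.2 (2). ∎

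**Lemma 1.6.** *Let $T$ be an irreducible curve, and let $\mathcal G\subset X\times T$ be an irreducible closed surface dominating $T$, with fibers $G_t$. Assume that a very general point of $X$ has exactly one preimage in $\mathcal G$. Then there is a rational map from $X$ onto a curve of the same geometric genus as $T$ whose general fibers are supported on the curves $G_t$.*

*Proof.* The extension $k(\mathcal G)/k(X)$ is purely inseparable. So $k(X)$ contains $k(T)$ if $p=0$, and contains $k(T)^{p^e}$ for some $e$ if $p>0$. ∎

## § 2. The case in which $X$ has an irrational pencil

Let $f:X\to B$ be a fibration, and fix an integral fiber $F$. For an integer $t\ge0$, let $\rho(t)$ be the rank of the subsheaf of $\mathcal E$ generated by $H^0(K-tF)$. For $1\le j\le g$, let $t_j$ be the largest $t$ with $\rho(t)\ge j$, where $t_j=0$ if there is no such $t$. We put $S_j=t_1+\dots+t_j$ and $S_0=0$.

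**Lemma 2.1.** *We have*
$$p_g\le g+S_g,\qquad K^2\ge\Big(4-\frac4g\Big)S_g,\qquad K^2\ge\frac{32}{9}S_{g-2}.$$

*Proof.* Since $h^0(K-tF)-h^0(K-(t+1)F)\le\rho(t)$, we have $p_g\le\sum_{t\ge0}\rho(t)\le g+S_g$.

We put $t_{g+1}=0$. If $t_j>0$, let $N_j$ and $Z_j$ be the moving part and the fixed part of $|K-t_jF|$. If $t_j=0$, let $N_j=K$ and $Z_j=0$. Then $N_j$ is nef. We put $d_j=N_jF$. By Clifford's inequality on a general fiber, $d_j\ge2j-2$ for $j\le g$. Also $d_{g+1}=2g-2$.

By the maximality of $t_j$, the curve $F$ is not a component of $Z_j$. So for $i<j$ the inequality $Z_i+t_iF\ge Z_j+t_jF$ implies $Z_i\ge Z_j$. Hence
$$N_j^2-N_i^2=(N_i+N_j)\big((t_i-t_j)F+Z_i-Z_j\big)\ge(d_i+d_j)(t_i-t_j).$$
We add these inequalities along the sequence $1,2,\dots,j,g+1$, and along the sequence $1,g,g+1$. This gives
$$K^2\ge4S_{j-1}+(2g-2j+2)t_j-2t_1\qquad(1\le j\le g), \tag{2.1}$$
$$K^2\ge(2g-2)(t_1+t_g). \tag{2.2}$$
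We put $u=gK^2/(4g-4)$. By (2.2), $K^2+2t_1+2t_g\le4u$. So (2.1) for $j=g$ gives $S_g\le u$, which is the second assertion.

Next, (2.1) gives $t_j\le2(u-S_{j-1})/(g-j+1)$, that is,
$$u-S_j\ge\frac{g-j-1}{g-j+1}(u-S_{j-1}).$$
Therefore $u-S_{g-2}\ge2u/(g(g-1))$, and
$$S_{g-2}\le\frac{(g+1)(g-2)}{4(g-1)^2}K^2\le\frac9{32}K^2 .$$
The last inequality is equivalent to $(g-5)^2\ge0$. ∎

If $b=1$, then the Harder–Narasimhan filtration of $\mathcal E$ splits. We write $\mathcal E=\mathcal E^+\oplus\mathcal E^0\oplus\mathcal E^-$ according to the signs of the slopes, and put
$$\sigma=\deg\mathcal E^+,\qquad r=\operatorname{rank}\mathcal E^+,\qquad z=h^0(\mathcal E^0).$$
By (1.1) and $z\le\operatorname{rank}\mathcal E^0$, we have
$$p_g=\sigma+z,\qquad \sigma\ge\chi\ge1,\qquad r\le g-z,\qquad h=z+1+(\sigma-\chi). \tag{2.3}$$

**Proposition 2.2.** *Let $f:X\to B$ be a fibration with $b\ge1$.*

1. *$K^2\ge(4-4/g)(\chi+b-1)$.*
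2. *If $g=2$, then $K^2\ge2\chi+6(b-1)$.*
3. *If $b=1$, then $K^2\ge(4-4/g)\sigma$. If moreover $z\ge2$, then $K^2\ge32\sigma/9$.*

*Proof.* Let $n$ be prime to the characteristic. Let $B_n\to B$ be a connected cyclic étale cover of degree $n$, and put $X_n=X\times_BB_n$. Then $X_n$ is minimal, $K_{X_n}^2=nK^2$, and the direct image of $\omega_{X_n}$ is the pullback of $\mathcal E$.

Hence $p_g(X_n)\ge n(\chi+b-1)$, and $p_g(X_n)\ge n\sigma$ if $b=1$. Étale pullback preserves semistability, so for $b=1$ the numbers $t_j$ of $X_n$ vanish for $j>r$. We apply Lemma 2.1 to $X_n$, divide by $n$, and let $n\to\infty$. This proves (1) and (3).

If $g=2$, then $S^2\mathcal E\to f_*\omega_X^2$ is injective and $\deg\mathcal E=\chi+3(b-1)$. Hence
$$K^2+\chi=h^0(2K)\ge\chi(S^2\mathcal E)=3\chi+6(b-1).$$
This proves (2). ∎

**Theorem 2.3.** *Let $X$ be an irregular minimal surface of general type with $K^2<2p_g$. Then one of the following holds:*

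1. *$X$ is of type ($\star$);*
2. *$h=3$ and $\chi=1$;*
3. *$h\ge4$.*

*Proof.* By assumption
$$K^2\le2\chi+2h-3. \tag{2.4}$$
If the Albanese image is a surface, then $2\chi\le2h-3$ by Theorem 1.2 (3), and we obtain (2) or (3). So we assume that it is a curve. Its Stein factorization is a fibration $f:X\to B$ with $b=q$.

(A) The case in which $b\ge2$.

By Proposition 2.2 (1) for $g\ge3$ and (2) for $g=2$, we have $K^2>2\chi+3$. Hence $h\ge4$ by (2.4).

(B) The case in which $b=1$.

We have $2\sigma\le K^2\le2\sigma+2z-1$, so $z\ge1$.

(B-1) The case in which $z\ge2$.

Then $h\ge3$ by (2.3). If $h=3$, then $\sigma=\chi$ and $32\chi/9\le K^2\le2\chi+3$. Hence $\chi=1$.

(B-2) The case in which $z=1$ and $g\ge3$.

Then $8\sigma/3\le K^2\le2\sigma+1$, so $\sigma=1$ and $K^2=3$. In particular $\mathcal E^+$ is semistable of slope $1/r$.

We work on $X_n$ for large $n$, and put $t=\lceil n/r\rceil-2$. A semistable bundle of slope greater than $1$ on an elliptic curve is globally generated, so $\rho(t)\ge r$. Let $N$ and $Z$ be the moving part and the fixed part of $|K_{X_n}-tF|$. Then $d=NF\ge2r-2$, and $K_{X_n}N\ge td$. Hence
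$$3n=K_{X_n}^2\ge(d+2g-2)t+K_{X_n}Z.$$
For large $n$ this implies $d+2g-2\le3r$. Since $g\ge\max\{3,r+1\}$, we obtain $r=2$, $g=3$ and $d=2$. Then $K_{X_n}Z\le12$ and $ZF=2$. This contradicts Lemma 1.4 for large $n$.

(B-3) The case in which $z=1$ and $g=2$.

Then $\mathcal E^+$ is a line bundle. So $K\equiv\sigma F+Z$, where $Z$ is effective and cuts out a canonical divisor on $F$. We have $KZ=K^2-2\sigma\le1$.

A horizontal curve is not rational, so it has positive canonical degree. Hence the horizontal part of $Z$ is an integral curve $\Gamma$ with $K\Gamma=1$ and $F\Gamma=2$. By Lemma 1.4 we have $2\ge2\sigma+2p_a(\Gamma)-2$. So $\sigma=1$, and $\Gamma$ is a smooth curve of genus $1$. By (2.3), $\chi=1$ and $p_g=h=2$. Also $K^2=3$.

Assume that $p\ne2$. Then the double cover $\Gamma\to B$ is étale. The relative canonical map of $f$ is separable of degree $2$, and it defines an involution $\iota$ of $X$, which is biregular because $X$ is minimal. This involution exchanges the two points of $\Gamma\cap F$. So it acts on $\Gamma$ as the covering involution, which has no fixed point.

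On the other hand, $K|_\Gamma$ is an $\iota$-invariant class of degree $1$, and its unique effective divisor is a fixed point. This is a contradiction. Therefore $p=2$, and $X$ is of type ($\star$). ∎

## § 3. The case in which the canonical image is a curve

**Theorem 3.1.** *Assume that $p_g\ge3$ and that $|K|$ is composed with a pencil. Then $K^2\ge2p_g$.*

*Proof.* Assume that $K^2\le2p_g-1$. We write $K\equiv aF+Z$, where $Z$ is the fixed part and $F$ is an integral general member of the pencil. Then $a\ge p_g-1\ge2$, and $a\ge p_g$ if the pencil is irrational.

From $2a+1\ge K^2\ge aKF$ we obtain $KF\le2$. Since $KF\ge aF^2$ and $KF+F^2$ is even, we have $F^2=0$ and $KF=2$. Hence $a=p_g-1$, and the pencil is a fibration $f:X\to\mathbb P^1$ of genus $2$.

From now on $F$ is a very general fiber.

**Claim 3.2.** *The restriction $\Pi\to\operatorname{Pic}^0(F)$ is injective on points.*

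*Proof.* If $\alpha\in\Pi$ is trivial on infinitely many fibers, then it is represented by a vertical divisor. By Zariski's lemma and the absence of multiple fibers, $\alpha$ is pulled back from $\mathbb P^1$, so $\alpha=0$. The torsion points of $\Pi$ are countable. Hence no non-zero torsion point is trivial on $F$. But every non-zero closed subgroup of $\Pi(k)$ contains a non-zero torsion point. This proves Claim 3.2.

The kernel of $\operatorname{Pic}^0(F)\to\operatorname{Pic}^0(\tilde F)$ is affine. So $\Pi\to\operatorname{Pic}^0(\tilde F)$ has finite kernel, and $g(\tilde F)\ge1$.

For $\alpha\in\Pi\setminus\{0\}$, the system $|K_F+\alpha|$ consists of one divisor $D_\alpha$ of degree $2$. If $D_\alpha$ contains a singular point of $F$, then it is supported there. By pulling back to $\tilde F$, we see that this happens for only finitely many $\alpha$. Hence the map $\alpha\mapsto D_\alpha+D_{-\alpha}$ has finite fibers.

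**Claim 3.3.** *The divisors $D_\alpha+D_{-\alpha}$ belong to one linear pencil $\Lambda$ on $F$. In particular $q=1$.*

*Proof.* Let $\rho$ be the rank of the subsheaf of $f_*\omega_X^2$ generated by $H^0(2K)$.

The products of canonical sections span a space of dimension $2a+1$, which generates a subsheaf of rank one. The products of sections of $K+\alpha$ and $K-\alpha$ span a space of dimension at least $2\chi-1$, which also generates a subsheaf of rank one. For general $\alpha$ these two subsheaves are independent, because $D_\alpha+D_{-\alpha}$ varies. So $\rho\ge2$ and
$$K^2+\chi=h^0(2K)\ge(2a+1)+(2\chi-1)+(\rho-2).$$
Since $K^2\le2a+1$, we obtain $\rho=2$. Let $\Lambda$ be the restriction of $|2K|$ to $F$.

The sheaf $f_*\mathcal O(K+\alpha)$ is a line bundle on $\mathbb P^1$ with a section, so it is globally generated. Hence $D_\alpha$ is cut out by a member of $|K+\alpha|$, and $D_\alpha+D_{-\alpha}\in\Lambda$. This proves Claim 3.3.

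**Claim 3.4.** *Only finitely many points of $F$ lie on more than one $D_\alpha$.*

*Proof.* For a smooth point $x\in F$, let $x'$ be the smooth point with $x+x'\sim K_F$. Since $g(\tilde F)\ge1$, we have $x=x'$ for only finitely many $x$.

Let $x$ be a smooth point with $x\ne x'$ which is not a base point of $\Lambda$. Assume that $D_\alpha=x+y$ and $D_\beta=x+w$ with $\alpha\ne\beta$. Then $w\ne y$. Only one member of $\Lambda$ passes through $x$, so
$$D_\beta+D_{-\beta}=D_\alpha+D_{-\alpha}=x+y+x'+y'.$$
Since $\beta\ne0$, we have $w\ne x'$, so $w=y'$. Therefore $2x-K_F\sim(\alpha+\beta)|_F$.

Suppose that this happens for infinitely many $x$. Then the non-constant morphism $x\mapsto2x-K_F$ from the smooth locus of $F$ to $\operatorname{Pic}^0(F)$ dominates the image of the curve $\Pi$. So all but finitely many $D_\alpha$ are of the form $2x$. Two distinct divisors of this form are disjoint, and this is a contradiction. This proves Claim 3.4.

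We return to Theorem 3.1. Over a dense open subset of $\Pi$ we choose an algebraic family $C_\alpha\in|K+\alpha|$. Let $G_\alpha$ be the horizontal part of $C_\alpha$, so that $G_\alpha|_F=D_\alpha$.

The sections of $f$ are smooth rational curves, so they have negative self-intersection and are countable. Since $G_\alpha F=2$, the curve $G_\alpha$ is integral for very general $\alpha$. By Claim 3.4 and Lemma 1.6, the $G_\alpha$ are the supports of the general fibers of a rational map from $X$ to an elliptic curve. Such a map is a morphism. So a very general $G=G_\alpha$ satisfies $G^2=0$, and $G\Theta=0$ for every rational curve $\Theta$.

We write $C_\alpha=G+V$, where $V$ is vertical for $f$. Then
$$GV=KG\ge aFG=2a .$$
Each component $\Theta$ of $V$ satisfies $G\Theta\le GF=2$. If $G\Theta>0$, then $\Theta$ is not rational, so $K\Theta\ge1$. Hence $KV\ge a$, and
$$K^2=KG+KV\ge3a\ge2a+2=2p_g .$$
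This contradicts our assumption. ∎

## § 4. The case in which the canonical image is a surface

**Proposition 4.1.** *There is no irregular minimal surface of general type with $K^2=5$, $p_g=3$ and $\chi=1$ whose canonical image is a surface.*

*Proof.* Let $X$ be such a surface. Then $h^0(2K)=6$, so
$$H^0(2K)=S^2H^0(K). \tag{4.1}$$

(Step 1) *$X$ has no fibration with $g=2$ and $b\ge1$.*

By Proposition 2.2 (2), such a fibration has $b=1$. Then $\deg\mathcal E=1$. Since the canonical image is a surface, $\mathcal E$ is generically generated by global sections, so $\mathcal E^-=0$. Hence $\sigma=1$ and $z\le1$. This contradicts $p_g=3$.

(Step 2) *The effective divisors $A$ with $KA\le2$ lie in countably many linear equivalence classes.*

It is enough to consider irreducible curves $A$ with $A^2\ge0$. By the Hodge index theorem and adjunction, $A^2=0$ and $KA=2$.

Suppose that one numerical class contains uncountably many of these curves. They are pairwise disjoint, and some of them form a one-parameter algebraic family. By Lemma 1.6 this family defines a pencil, which has no base point because $A^2=0$. So we obtain a fibration of genus $2$, and its base is $\mathbb P^1$ by Step 1. Every irreducible curve in the class is then a fiber, so these curves are all linearly equivalent.

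(Step 3) *Let $\alpha\in\Pi$ be very general, and let $s\in H^0(K+\alpha)$ and $s'\in H^0(K-\alpha)$ be non-zero. Then the conic defined by $ss'$ through (4.1) is smooth.*

Otherwise $ss'=\ell\ell'$ with $\ell,\ell'\in H^0(K)$. Then there are effective divisors $A_1,A_2,A_3,A_4$ such that
$$(s)=A_1+A_2,\quad (s')=A_3+A_4,\quad(\ell)=A_1+A_3,\quad(\ell')=A_2+A_4 .$$
Hence $\alpha\sim A_2-A_3\sim A_1-A_4$. Since $KA_1+KA_2=5$, one of these expressions is a difference of two effective divisors of canonical degree at most $2$. By Step 2 this is possible for only countably many $\alpha$.

Every pencil of conics has a singular member. So Step 3 implies $h^0(K+\alpha)=1$ for very general $\alpha$. Hence there is a dense open set $U=-U\subset\Pi\setminus\{0\}$ on which $h^0(K+\alpha)=1$ and $h^1(\alpha)=0$. For $\alpha\in U$, let $C_\alpha$ be the member of $|K+\alpha|$.

(Step 4) *There is a base point $\xi$ of $|2K|$ which lies on $C_\alpha$ for every $\alpha\in U$.*

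If $|K|$ had no base point, then the canonical morphism would map a very general $C_\alpha$ into a smooth conic. Then $KC_\alpha=5$ would be even. So $|K|$ has a base point $\xi$. By (4.1), $\xi$ is a base point of $|2K|$, and $\xi\in C_\alpha+C_{-\alpha}$. Since $U$ is irreducible and symmetric, the assertion follows.

(Step 5) Since $\xi$ is a base point of $|2K|$, the Serre construction ([HL], Theorem 5.1.1) gives a vector bundle $\mathcal V$ and an exact sequence
$$0\to\mathcal O_X\to\mathcal V\to\mathcal I_\xi(K)\to0 .$$
For $\alpha\in U$, the space $H^0(\mathcal V\otimes\alpha)$ is spanned by a section $v_\alpha$ which lifts the equation of $C_\alpha$.

Let $D\le C_\alpha$ be the divisorial part of the zero scheme of $v_\alpha$. Then
$$0\le c_2(\mathcal V\otimes\alpha(-D))=1-D(C_\alpha-D).$$
By Notation 1.1 (3), $D=0$ or $D=C_\alpha$. The second case gives a non-zero map $\mathcal O(K)\to\mathcal I_\xi(K)$, which is impossible. So $v_\alpha$ vanishes at exactly one reduced point $\xi_\alpha$. Since $h^0(\mathcal V\otimes\alpha)$ is constant on $U$, the map $\alpha\mapsto\xi_\alpha$ is a morphism. Let $Y$ be the closure of its image, which is irreducible.

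Fix $\gamma\in U$. Let $\alpha\in U$ be general, and put $\beta=\gamma-\alpha$. The sections $v_\alpha$ and $v_\beta$ have isolated zeros and $\alpha\ne\beta$, so $v_\alpha\wedge v_\beta\ne0$. Hence $v_\alpha\wedge v_\beta$ is an equation of $C_\gamma$. Therefore $Y\subset C_\gamma$.

On $C_\gamma\setminus Y$ the sections $v_\alpha$ and $v_\beta$ are proportional and nowhere zero, so $2\alpha-\gamma$ is trivial there. If $\Gamma\ne Y$ is a component of $C_\gamma$, then $\Gamma\cap Y$ is finite. It follows that the image of $\Pi$ in $\operatorname{Pic}^0(\tilde\Gamma)$ is countable, and hence zero.

Thus the Albanese map contracts every component of $C_\gamma$ other than $Y$. It cannot contract all of them, since $C_\gamma^2>0$. So $Y$ is a curve which is not contracted. In particular $p_a(Y)\ge1$ and $KY\ge1$.

(Step 6) The curves $C_\gamma$ have uncountably many different components altogether. So the Albanese map contracts uncountably many curves. Hence its image is a curve, and some $C_\gamma$ contains a general fiber $\Phi$ of the associated fibration.

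By Step 1, $K\Phi\ge4$. Since $KC_\gamma=5$, we have $K\Phi=4$ and $KY=1$, and $Y$ has multiplicity one in $C_\gamma$. So $Y\Phi=C_\gamma\Phi=4$, and
$$1=C_\gamma Y\ge\Phi Y+Y^2=4+Y^2 .$$
By adjunction $p_a(Y)\le0$. This is a contradiction. ∎

**Theorem 4.2.** *Let $X$ be an irregular minimal surface of general type which is not of type ($\star$). Then $K^2\ge2p_g$.*

*Proof.* Assume that $K^2<2p_g$. By Theorem 2.3, $p_g\ge h\ge3$. By Theorem 3.1 the canonical image is a surface. Then Lemma 1.5 gives $h=3$ and $K^2=2p_g-1$. By Theorem 2.3 again, $\chi=1$, so $p_g=3$ and $K^2=5$. This contradicts Proposition 4.1. ∎

**Corollary 4.3.** *Every minimal surface of general type satisfies $K^2\ge2q$, in any characteristic.*

*Proof.* If $q>0$, then $p_g\ge h\ge q$. For a surface of type ($\star$) we have $K^2=3$ and $q=1$. ∎

## § 5. The case in which $p=2$ and $K^2=3$

**Theorem 5.1.** *If $p=2$, then there is a surface of type ($\star$) over $k$.*

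*Proof.* We write down a relative canonical model. For the general shape of the equations of a genus $2$ fibration, compare [CP].

Let $B$ be the elliptic curve $v^2+uv=u^3+1$. Let $o$ be its point at infinity, and let $c=(0,1)$. Then $\operatorname{div}(u)=2c-2o$, and $\omega=du/u$ is a nowhere vanishing regular form. Hence $\operatorname{div}(du)=2c-2o$. We give $x,y,z$ the weights $1,1,3$, and put
$$G=z^2+u\,y^6+u^{-1}x^5y .$$
We define $f':X'\to B$ as the Proj of a graded $\mathcal O_B$-algebra, which is glued from the following three pieces.

(1) Over $B\setminus\{c,o\}$.

Here $X'$ is the hypersurface $G=0$ in $\mathbb P(1,1,3)$, and $u$ is an étale coordinate on the base. On the chart $y=1$ we have $\partial G/\partial x=u^{-1}x^4$ and $\partial G/\partial u=1+u^{-2}x^5$, which have no common zero. At $x=1$, $y=0$ we have $\partial G/\partial y=u^{-1}\ne0$. So this piece is smooth.

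(2) Over a small neighborhood of $c$.

Let $s$ be a local parameter, and write $u=s^2e$. Then $e$ is a unit, and $e'(c)\ne0$ because $du=s^2de$. We put $x=sx_1$ and $z=sz_1$. Then $G=s^2G_1$, where
$$G_1=z_1^2+e\,y^6+se^{-1}x_1^5y .$$
Here $X'$ is the hypersurface $G_1=0$.

Its singular points on $s=0$ are the five points with $y=1$ and $x_1^5=e(c)e'(c)$, and the point with $y=0$. At each of them the quadratic part of the equation can be written as $\zeta^2+s\tau$ in local coordinates $s,\tau,\zeta$. So they are singularities of type $A_1$.

(3) Over a small neighborhood of $o$.

We choose a local parameter $t$ such that $u=t^{-2}+t^{-1}e_1$ with $e_1$ regular. Then $e_1$ is a unit, because $du$ has a double pole. Also $e_2=(t^2u)^{-1}$ is a unit. We put $w=y^2/t$ and $z=tz_2+y^3/t$. Then $G=t^2G_2$, where
$$G_2=z_2^2+e_1w^3+e_2x^5y .$$
Here $X'$ is the complete intersection $y^2+tw=G_2=0$ in $\mathbb P(1,1,2,3)$.

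On the chart $x=1$ we eliminate $y$ and obtain
$$w\,(e_2^2t+e_1^2w^5)=z_2^4 .$$
On $t=0$ this has only one singular point, which is of type $A_3$.

There is one more point $\xi$ on $t=0$, at which $x=y=0$ and $wz_2\ne0$. Near $\xi$ we use the chart $z_2/w=1$. The Jacobian determinant of the two equations with respect to $(t,w)$ equals $e_1w^3\ne0$ at $\xi$. So $X'$ is smooth at $\xi$, with local coordinates $x,y$.

Thus $X'$ is a normal projective surface with only rational double points. It avoids the singular points of the weighted projective spaces, so $\mathcal O_{X'}(1)$ is invertible.

On each piece, adjunction identifies $\omega_{X'}$ with $\mathcal O_{X'}(1)$ by means of the Poincaré residue on the affine cone. The three residue forms are
$$\frac{\omega\wedge dx\wedge dy\wedge dz}{dG},\qquad
\frac{\omega\wedge dx_1\wedge dy\wedge dz_1}{dG_1},\qquad
\frac{\omega\wedge dx\wedge dy\wedge dw\wedge dz_2}{d(y^2+tw)\wedge dG_2}.$$
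In (2), the substitution multiplies both the numerator and the denominator of the first form by $s^2$. In (3), it multiplies them by $t$ and $t^2$ respectively, while the elimination of $w$ from the third form produces the same factor $t^{-1}$. So the three forms agree, and $\omega_{X'}\cong\mathcal O_{X'}(1)$.

In particular $x$ and $y$ are linearly independent sections of $\omega_{X'}$. The divisor of $x$ is $F_c+\Gamma$, where $F_c$ is the fiber over $c$, and $\Gamma$ is the closure of the integral curve $x=0$, $z^2=uy^6$. We have $K_{X'}F_c=2$. The section $y$ vanishes on $\Gamma$ only at $\xi$, and there to order one, so $K_{X'}\Gamma=1$. Since $K_{X'}$ is $f'$-ample, it follows that $K_{X'}$ is nef and $K_{X'}^2=3$.

Let $X$ be the minimal resolution of $X'$. Then $X$ is a minimal surface of general type with $K^2=3$ and $p_g\ge2$. It is irregular because it maps onto $B$. So $K^2<2p_g$, and $X$ is of type ($\star$) by Theorem 4.2. ∎

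## § 6. The case in which $K^2=2p_g$

**Theorem 6.1.** *Let $X$ be an irregular minimal surface of general type with $K^2=2p_g$ and $p_g\ge9$. Then $h=q=1$, and $X$ has a fibration of genus $2$ over an elliptic curve.*

*Proof.* Suppose that $|K|$ is composed with a pencil, and write $K\equiv aF+Z$ as in § 3. Then $a\ge8$ and $K^2\le2a+2$. As in § 3 we obtain $F^2=0$ and $KF=2$, so $KZ\le2$. Let $\Gamma$ be a horizontal component of $Z$, of multiplicity $m\le2$. Then $mK\Gamma\le2$, and Lemma 1.4 gives $a\le(m+1)K\Gamma+2m\le7$. This is impossible.

So the canonical image is a surface, and $h\le4$ by Lemma 1.5. Hence $\chi\ge6$ and $K^2\le2\chi+6<4\chi$. By Theorem 1.2 (3), the Albanese map gives a fibration $f:X\to B$ with $b=q$.

We first show that $g=2$. Assume that $g\ge3$. If $b\ge2$, then $8(\chi+1)/3\le2\chi+6$ by Proposition 2.2 (1), which contradicts $\chi\ge6$. If $b=1$, then $K^2=2\sigma+2z$ with $\sigma\ge6$ and $z\le3$. By Proposition 2.2 (3), we have $32\sigma/9\le2\sigma+6$ if $z\ge2$, and $8\sigma/3\le2\sigma+2$ if $z\le1$. Both are impossible.

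So $g=2$. By Lemma 1.4, every line subbundle $L\subset\mathcal E$ satisfies
$$K^2\ge\tfrac83\deg L. \tag{6.1}$$
Assume that $h^1(\mathcal E)>0$. If $b\ge2$, then the kernel of a non-zero map $\mathcal E\to\omega_B$ has degree at least $\chi+1$, and (6.1) again contradicts $\chi\ge6$. If $b=1$, then $\mathcal E^+$ is a line bundle and $z\le1$. So (6.1) gives $8\sigma/3\le2\sigma+2$, which is impossible.

Hence $h^1(\mathcal E)=0$ and $h=b$. By Proposition 2.2 (2),
$$2\chi+6(b-1)\le K^2=2\chi+2(b-1).$$
Therefore $b=1$. ∎

We have not classified the surfaces of type ($\star$), nor those with $K^2=2p_g$ and $p_g\le8$. We leave the following question open.

**Question 6.2.** *Which irregular minimal surfaces of general type with non-reduced Picard scheme satisfy $K^2=2p_g$?*

## References

[Ba] L. Bădescu, *Algebraic Surfaces*, Universitext, Springer, 2001.

[Bo] E. Bombieri, Canonical models of surfaces of general type, Publ. Math. IHÉS 42 (1973).

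[CCM] F. Catanese, C. Ciliberto and M. Mendes Lopes, On the classification of irregular surfaces of general type with nonbirational bicanonical map, Trans. Amer. Math. Soc. 350 (1998).

[CMP] C. Ciliberto, M. Mendes Lopes and R. Pardini, The classification of minimal irregular surfaces of general type with $K^2=2p_g$, Algebr. Geom. 1 (2014).

[CP] F. Catanese and R. Pignatelli, Fibrations of low genus, I, Ann. Sci. École Norm. Sup. 39 (2006).

[D] O. Debarre, Inégalités numériques pour les surfaces de type général, Bull. Soc. Math. France 110 (1982).

[E] T. Ekedahl, Canonical models of surfaces of general type in positive characteristic, Publ. Math. IHÉS 67 (1988).

[GSZ] Y. Gu, X. Sun and M. Zhou, Slope inequalities and a Miyaoka–Yau type inequality, J. Eur. Math. Soc. 25 (2023).

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

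[Ho] E. Horikawa, Algebraic surfaces of general type with small $c_1^2$, V, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

[L1] C. Liedtke, Algebraic surfaces of general type with small $c_1^2$ in positive characteristic, Nagoya Math. J. 191 (2008).

[L2] C. Liedtke, Non-classical Godeaux surfaces, Math. Ann. 343 (2009).

[MB] L. Moret-Bailly, Familles de courbes et de variétés abéliennes sur $\mathbb P^1$, Astérisque 86 (1981).

[N] The Noether inequality for surfaces with maximal Albanese dimension, preprint, arXiv:2612.46764.

[R] I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988).

[TV] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge Univ. Press, 2006.

[X] G. Xiao, Fibered algebraic surfaces with low slope, Math. Ann. 276 (1987).

[YZ] X. Yuan and T. Zhang, Relative Noether inequality on fibered surfaces, Adv. Math. 259 (2014).
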